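\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\res}{\mathord{\restriction}}

\title{A short construction of fields with large free automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke and Shelah proved that, whenever $\lambda=\lambda^{\aleph_0}$, the free group of rank $2^\lambda$ is the automorphism group of a field of cardinality $\lambda$ and any prescribed characteristic. We give a short proof from first principles. One application of compactness replaces their analysis of reduced words in inverse limits. A direct construction, in which the field is an increasing union of rational function fields, replaces their appeal to coding theorems for graphs and fields. The proof applies without change to the free groups of every non-trivial variety.
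\end{abstract}

\maketitle

\section{Introduction}

A field of infinite cardinality $\lambda$ has at most $2^\lambda$ automorphisms, and every group of cardinality $\lambda$ is the automorphism group of such a field \cite{FK,KS}. It is harder to decide which larger groups occur. This note concerns the case of free groups.

\begin{question}
For which infinite cardinals $\lambda$ does some field of cardinality $\lambda$ have a free automorphism group of rank greater than $\lambda$?
\end{question}

The countable case, which goes back to Evans, was settled negatively by Shelah \cite{Sh}. Just, Shelah and Thomas \cite{JST} obtained examples by forcing when $\lambda=\lambda^{<\lambda}$ is uncountable. L\"ucke and Shelah then found examples in ZFC.

\begin{theorem}[{\cite[Theorem 1.4]{LS}}]\label{main}
Suppose that $\lambda$ is an infinite cardinal satisfying $\lambda^{\aleph_0}=\lambda$, and that $p$ is zero or prime. Then some field of cardinality $\lambda$ and characteristic $p$ has an automorphism group that is free of cardinality $2^\lambda$.
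\end{theorem}

Their proof forms an inverse limit of free groups over the countable subsets of $\lambda$. It shows that the limit is free by proving that reduced words stabilize along the system, and represents it by a structure with $\lambda$ symbols. Two quoted theorems then turn this structure into a graph \cite[Section 5.5]{Ho} and the graph into a field \cite{FK,KS}.

We give a simpler proof. In Section \ref{closed} we observe that a permutation group whose membership can be tested on countable sets is the automorphism group of countably many binary relations. In Section \ref{free} we check, by compactness, that a classical action of the free group of rank $2^\lambda$ has this property. These two sections take about a page, and they complete the proof if one quotes the same coding theorems as \cite{LS}. Section \ref{fields} makes those theorems unnecessary by passing directly from relations to fields. The only tools needed are Tychonoff's theorem, unique factorization of polynomials and Hensel's lemma for power series.

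Since normal forms for words play no role, the same proof gives the following statement. The abelian case is \cite[Theorem 1.6]{LS}, and the journal version of that paper treats further varieties.

\begin{theorem}\label{variety}
For $\lambda$ and $p$ as above, the free group of rank $2^\lambda$ in any non-trivial variety of groups is the automorphism group of a field of cardinality $\lambda$ and characteristic $p$.
\end{theorem}

Several ingredients are borrowed. Section \ref{closed} is a variant of the usual representation of a closed permutation group by its orbits (see \cite[Section 4.1]{Ho}). The action in Section \ref{free} is due to de Bruijn \cite{dB} (see \cite[Proposition 2.1]{Be}). Its analogue for countable sets underlies \cite{LS}, where $\lambda^{\aleph_0}=\lambda$ is also used to count countable pieces of information. The compactness argument is the familiar proof that $\sigma$-compact sets are closed in the $G_\delta$-topology.

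The statement proved in Section \ref{fields} is known, and the idea of marking polynomials by infinite towers of roots comes from its proofs by Fried and Koll\'ar \cite{FK}, Pr\"ohle \cite{Pr}, and Kaplan and Shelah \cite{KS}. Our towers are built on new variables, so that unique factorization is available at every level. They are twisted by algebraically independent $q$-adic integers, a device from Corner's work on abelian groups \cite{Co}. Methods from abelian group theory were applied to automorphisms of fields earlier by Dugas and G\"obel \cite{DG}.

\section{Representing countably closed groups as automorphism groups}\label{closed}

We first isolate the property of permutation groups that we need.

\begin{definition}
A subgroup $G$ of $\Sym(M)$ is \emph{countably closed} if, for every $\sigma\in\Sym(M)\setminus G$, there is a countable subset of $M$ on which no element of $G$ agrees with $\sigma$.
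\end{definition}

\begin{proposition}\label{structure}
Let $M$ be infinite and let $G\leq\Sym(M)$ be countably closed. Then $G\cong\Aut(\calX)$ for a structure $\calX=\langle X,R_n\rangle_{n<\omega}$ of cardinality $|M|^{\aleph_0}$ in which every $R_n$ is an irreflexive binary relation.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of $M$ and ${}^\omega M$, with $G$ acting coordinatewise on sequences. Well-order the $G$-orbits in $X$, and let $x\mathrel{R_0}y$ mean that the orbit of $x$ strictly precedes that of $y$. Let $R_{n+1}$ consist of the pairs $\langle s,s(n)\rangle$ with $s\in{}^\omega M$. Then $G$ acts faithfully on $\calX$ by automorphisms.

Let $\sigma\in\Aut(\calX)$. The orbits are the classes of $R_0$-incomparability, so $\sigma$ induces an automorphism of the well-ordered set of orbits. Hence $\sigma$ maps every orbit onto itself, and in particular it permutes $M$. The relations $R_{n+1}$ give $\sigma(s)=\sigma\circ s$ for all $s\in{}^\omega M$. As $\sigma(s)$ lies in the orbit of $s$, some element of $G$ agrees with $\sigma$ on the range of $s$. Since $G$ is countably closed, $\sigma\res M$ belongs to $G$, and it induces $\sigma$.
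\end{proof}

\section{Representing free groups as countably closed groups}\label{free}

The next result needs no cardinal arithmetic.

\begin{theorem}\label{action}
For every infinite cardinal $\lambda$ there are a set $M$ of cardinality $\lambda$ and a countably closed subgroup of $\Sym(M)$ that is free of rank $2^\lambda$.
\end{theorem}

\begin{proof}
Let $G$ be the free group on the set $C={}^\lambda2$. For finite $u\subseteq\lambda$, let $G_u$ be the free group on ${}^u2$, and let $h_u\colon G\to G_u$ be the homomorphism extending $x\mapsto x\res u$. The disjoint union $M$ of the $G_u$ has cardinality $\lambda$, and $G$ acts on it by
\[
g\cdot m=h_u(g)\,m\qquad(m\in G_u).
\]
The action is faithful. Indeed, any $g\neq1$ is a word in finitely many elements $x_1,\dots,x_n$ of $C$, and these have distinct restrictions to some finite $u$. A homomorphism $G_u\to G$ sending each $x_j\res u$ to $x_j$ maps $h_u(g)$ to $g$, so $h_u(g)\neq1$. We may therefore regard $G$ as a subgroup of $\Sym(M)$.

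Give $C$ its compact product topology, and let $\sigma\in\Sym(M)\setminus G$. Fix a group word $w$ in $n$ variables. For $m\in G_u$, the set
\[
Z_m=\{\vec x\in C^n\mid w(\vec x)\cdot m=\sigma(m)\}
\]
is closed, because membership in it depends only on restrictions to $u$. Since $\sigma\notin G$, the sets $Z_m$ for $m\in M$ have empty intersection. By compactness, there is a finite $M_w\subseteq M$ on which no value $w(\vec x)$ agrees with $\sigma$. There are only countably many words, and every element of $G$ is a value of one of them. So $\bigcup_wM_w$ is a countable set on which no element of $G$ agrees with $\sigma$.
\end{proof}

\section{Coding relations by fields}\label{fields}

It remains to replace the structure by a field.

\begin{theorem}\label{coding}
Let $\calX=\langle X,R_n\rangle_{n<\omega}$ be an infinite structure whose relations are binary and irreflexive, and let $p$ be zero or prime. Then $\Aut(\calX)\cong\Aut(K)$ for some field $K$ of characteristic $p$ and cardinality $|X|$.
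\end{theorem}

Let $k$ be the prime field of characteristic $p$. Treat the elements of $X$ as indeterminates, and put $F=k(X)$,
\[
P_0=X,\qquad P_1=\{x+1\mid x\in X\}\cup\{x+y^{n+2}\mid n<\omega,\ x\mathrel{R_n}y\}.
\]
The members of $P=P_0\cup P_1$ are pairwise non-associated irreducible elements of $k[X]$. Let $U_i$ be the subgroup of $F^\times$ generated by $k^\times$ and $P_i$. These two groups determine $\calX$.

\begin{proposition}\label{recover}
If $\sigma\in\Aut(F)$ maps each of $U_0$ and $U_1$ onto itself, then $\sigma\res X\in\Aut(\calX)$.
\end{proposition}

\begin{proof}
The ring generated by $U_0$ is the ring of Laurent polynomials in $X$ over $k$, so $\sigma$ restricts to an automorphism of this ring. The members of $P_1$ are still pairwise non-associated primes there. Hence the primes that lie in $U_1$ are exactly the elements of $k^\times P_1$, and $\sigma$ permutes them.

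For $x\in X$ we thus have $\sigma(x)=\sigma(x+1)-1=\gamma f-1$ with $\gamma\in k^\times$ and $f\in P_1$. But $\sigma(x)\in U_0$ has only one term. This forces $\gamma=1$ and $f=y+1$ for some $y\in X$, so $\sigma(x)\in X$. If $x\mathrel{R_n}y$, then $\sigma(x)+\sigma(y)^{n+2}\in k^\times P_1$, so $\sigma(x)\mathrel{R_n}\sigma(y)$. The same reasoning applies to $\sigma^{-1}$.
\end{proof}

We now extend $F$ so that all automorphisms must preserve $U_0$ and $U_1$. Put $\ell=2$ if $p=0$, and $\ell=p^2-1$ otherwise. Then $\ell\neq0$ in $k$, and
\begin{equation}\label{reduced}
\textstyle\bigcap_{n<\omega}(k^\times)^{\ell^n}=\{1\}.
\end{equation}
Fix a prime $q$ dividing $\ell$. The ring $\ZZ_q$ of $q$-adic integers is uncountable, so it has elements $\pi_0,\pi_1$ that are algebraically independent over $\QQ$. As $\ZZ$ is dense in $\ZZ_q$, we can recursively choose $c_{i,n}\in\ZZ$ and $\pi_{i,n}\in\ZZ_q$ with
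\[
\pi_{i,0}=\pi_i,\qquad \pi_{i,n}=c_{i,n}+\ell\,\pi_{i,n+1}\qquad(i<2,\ n<\omega).
\]
Note that $\pi_{i,n}\in\QQ+\QQ^\times\pi_i$.

\begin{definition}
Let $b$ belong to an abelian group $B$, written multiplicatively. An \emph{$i$-chain for $b$} is a sequence $(a_n)_{n<\omega}$ in $B$ with $a_n=b^{c_{i,n}}a_{n+1}^{\ell}$ for all $n$.
\end{definition}

One may think of $a_0$ as $b^{\pi_i}$. More precisely, every homomorphism $v\colon B\to\ZZ_q$ satisfies
\begin{equation}\label{value}
v(a_n)=\pi_{i,n}\,v(b),
\end{equation}
because the differences $\delta_n$ of the two sides obey $\delta_n=\ell\delta_{n+1}$, and $\bigcap_m\ell^m\ZZ_q=0$.

We obtain $K$ by freely adjoining an $i$-chain for each member of $P_i$. For $n<\omega$, take a set $T_n=\{t_{f,n}\mid f\in P\}$ of indeterminates over $F$. Embed $F(T_n)$ in $F(T_{n+1})$ over $F$ by setting
\begin{equation}\label{tower}
t_{f,n}=f^{c_{i,n}}\,t_{f,n+1}^{\ell}\qquad(f\in P_i).
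\end{equation}
This is possible because the right-hand sides are algebraically independent over $F$. The field $K=\bigcup_nF(T_n)$ has cardinality $|X|$ and is algebraic over each $F(T_n)$. Let $A$ be the subgroup of $K^\times$ generated by $F^\times$ and all the $t_{f,n}$.

\begin{lemma}\label{zero}
If $z\in K^\times\setminus A$, then $v(z)\neq0$ for some homomorphism $v\colon K^\times\to\ZZ$.
\end{lemma}

\begin{proof}
Choose $m$ with $z\in F(T_m)$. The factorization of $z$ over $F[T_m]$ involves an irreducible polynomial $h$ that is not associated to a variable. Pick $t\in T_m$ occurring in $h$, and let $E$ be an algebraic closure of $F(T_m\setminus\{t\})$. By Gauss's lemma, $z\in E(t)$ has a zero or pole at a root $\alpha\neq0$ of $h$. Thus, in the Laurent series field $L=E((t-\alpha))$, the order of $z$ is non-zero, while all elements of $F^\times\cup T_m$ have order zero.

Extend the inclusion $F(T_m)\subseteq L$ to an embedding of $K$ in an algebraic closure of $L$. Since $\ell\neq0$ in $E$, Hensel's lemma shows that all $\ell$-th roots of a series of order zero are again series of order zero in $L$. By \eqref{tower} and induction on $n\geq m$, every $t_{f,n}$ is mapped to such a series. So $K$ embeds in $L$, and we let $v$ be the order.
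\end{proof}

\begin{lemma}\label{chains}
Let $(a_n)_{n<\omega}$ be an $i$-chain for $b$ in $K^\times$. Then $b\in U_i$. If $b=1$, then $a_n=1$ for all $n$.
\end{lemma}

\begin{proof}
As $\pi_{i,n}$ is irrational, \eqref{value} shows that every homomorphism $K^\times\to\ZZ$ vanishes on $b$ and on all $a_n$. By Lemma \ref{zero}, these elements lie in $A$.

For all large $m$, a given $a\in A$ can be written uniquely as a finite product $a=r\prod_ft_{f,m}^{e_f}$ with $r\in F^\times$ and $e_f\in\ZZ$. Let $g$ range over a set of representatives, containing $P$, for the irreducible elements of $k[X]$ up to constant factors. Put
\[
v_g(a)=\begin{cases}\ord_g(r)+e_g\,\pi_{j,m}&\text{if }g\in P_j,\\ \ord_g(r)&\text{if }g\notin P.\end{cases}
\]
By \eqref{tower} and the recursion for $\pi_{j,m}$, this does not depend on $m$. So $v_g\colon A\to\ZZ_q$ is a homomorphism, and \eqref{value} gives $v_g(a_0)=\pi_iv_g(b)$.

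Write $b=r\prod_ft_{f,m}^{e_f}$. For $g\in P_j$ we get
\[
\pi_i\bigl(\ord_g(r)+e_g\,\pi_{j,m}\bigr)=v_g(a_0)\in\QQ+\QQ\pi_j.
\]
Algebraic independence forces $e_g=0$, and also $\ord_g(r)=0$ if $j\neq i$. For $g\notin P$ we get $\pi_i\ord_g(r)\in\ZZ$, so again $\ord_g(r)=0$. Hence $b=r\in U_i$.

If $b=1$, then \eqref{value} gives $v_g(a_n)=0$ for all $g$ and $n$. Since every $\pi_{j,m}$ is irrational, the common kernel of the $v_g$ is $k^\times$. So all $a_n$ lie in $k^\times$, and $a_n=a_{n+1}^\ell$ implies $a_n=1$ by \eqref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coding}]
Each $\tau\in\Aut(\calX)$ induces an automorphism of $F$ that permutes $P_0$ and $P_1$. It extends to $\hat\tau\in\Aut(K)$ by $t_{f,n}\mapsto t_{\tau(f),n}$, which respects \eqref{tower}. The map $\tau\mapsto\hat\tau$ is an injective homomorphism.

Let $\sigma\in\Aut(K)$. Every $f\in P_i$ has an $i$-chain, hence so does $\sigma(f)$, and Lemma \ref{chains} gives $\sigma(U_i)\subseteq U_i$. The same holds for $\sigma^{-1}$. Thus $\sigma$ maps $U_0$, $U_1$ and $F=k(U_0)$ onto themselves, and $\tau=\sigma\res X$ lies in $\Aut(\calX)$ by Proposition \ref{recover}. Now $\rho=\hat\tau^{-1}\sigma$ fixes $F$ pointwise. For $f\in P_i$, the quotients $\rho(t_{f,n})/t_{f,n}$ therefore form an $i$-chain for $1$, so they all equal $1$ by Lemma \ref{chains}. Hence $\sigma=\hat\tau$.
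\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{variety}]
By Theorem \ref{action} and Proposition \ref{structure}, the free group of rank $2^\lambda$ is the automorphism group of a structure of cardinality $\lambda^{\aleph_0}=\lambda$ with countably many irreflexive binary relations. This group has cardinality $2^\lambda$, and Theorem \ref{coding} provides the field. The proof of Theorem \ref{action} uses freeness only through the universal property, so it remains valid when $G$ and the $G_u$ are taken to be free in a given non-trivial variety.
\end{proof}

\section{A remaining question}

The hypothesis $\lambda^{\aleph_0}=\lambda$ was used only to count the sequences in Proposition \ref{structure}. L\"ucke and Shelah show that it is consistently unnecessary, and they ask whether the conclusion of Theorem \ref{main} can fail at a cardinal of uncountable cofinality. Our argument does not address this. The first case of their question is the following.

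\begin{question}
Does ZFC prove that the free group of rank $2^{\aleph_1}$ is the automorphism group of a field of cardinality $\aleph_1$?
\end{question}

\end{document}
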